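# Sharp hypotheses in Wiener's second Tauberian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grishin and Poedintseva proved that a measure has regular asymptotics if its Mellin convolution with a Wiener kernel does, provided that its total variation is already known to have the right size. We replace this hypothesis by a local non-cancellation condition, and we allow the measure to grow as fast as the decay of the kernel permits. The conclusion then fails only if the order of the measure is the real part of a zero of the Mellin transform. We also enlarge the class of kernels and determine the exact zero-free region required for three classes of measures. For a broad class of kernels of constant sign near infinity, positive measures need no growth hypothesis at all. For general kernels our growth hypothesis is best possible.

## 1. Introduction

### 1.1. Known results

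Let $V(r)=r^{\rho(r)}$, where $\rho(r)\to\rho$ is a proximate order. Put
$$\gamma(t)=\sup_{r>0}\frac{V(rt)}{t^\rho V(r)},\qquad \Psi(r)=\int_0^\infty K(t/r)\,d\mu(t),\qquad \hat K(s)=\int_0^\infty K(t)t^{s-1}dt .$$
The following theorem strengthens Wiener's second Tauberian theorem [W] and its version for regular variation [BGT, Theorem 4.9.1].

**Theorem GP** (Grishin–Poedintseva [GP, Theorem 5.8]). *Suppose that*

- *(G1) $|\mu|([r,er])\le CV(r)$ for all $r>0$;*
- *(G2) $\int_0^\infty |K(t)|t^{\rho-1}\gamma(t)\,dt<\infty$;*
- *(G3) $\hat K(s)\ne0$ on $\Re s=\rho$.*

*If $\Psi(rt)\,dt/V(r)\to ct^\rho dt$ vaguely as $r\to\infty$, then $\mu(r\,\cdot)/V(r)\to (c/\hat K(\rho))\,t^{\rho-1}dt$ vaguely.*

Hypothesis (G1) assumes the order of magnitude asserted in the conclusion. A boundedness hypothesis is also kept in the versions of Wiener's theorem for generalized functions in [PS, CJ] and in the recent treatment by limit functions in [FLW].

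Boundedness has been derived, rather than assumed, in several settings:

- It is immediate when both kernel and measure are positive; see for example [JMRS, Theorem 2.3].
- Drozhzhinov and Zavialov [DZ] treat tempered distributions, assuming a lower bound for the Mellin transform throughout a strip.
- In the Wiener–Ikehara setting, [DV, TV] obtain pure exponential bounds from a one-sided condition and the boundary behaviour of the Laplace transform.

Homogeneous convolution equations with subexponentially growing solutions are treated in [BSSS] under the Beurling–Domar condition.

### 1.2. Notation

We use the variable $x=\log r$ and put $v(x)=V(e^x)$, $k(y)=K(e^{-y})$. Then $\Psi$ becomes $k*\mu$, and $\hat K(s)$ becomes $\hat k(s)=\int k(y)e^{-sy}dy$.

A *weight of index $\rho$* is a continuous function $v:[0,\infty)\to(0,\infty)$ with $v(x+y)/v(x)\to e^{\rho y}$ as $x\to\infty$, for each $y$. Weights are extended by zero to $x<0$.

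The letter $\mu$ denotes a complex Radon measure carried by $[0,\infty)$. Put
$$m_\mu(x)=|\mu|([x-1,x]),\qquad \mathcal M(v)=\{\mu: m_\mu=O(v)\}.$$
The *order* of $\mu$ is $\limsup_{x\to\infty}x^{-1}\log m_\mu(x)$. We write $\mu\sim av$ if $\mu(x+\cdot)/v(x)\to ae^{\rho y}dy$ vaguely as $x\to\infty$. This is regularity in the sense of [GP].

Let $\mathcal D=C_c^\infty(\mathbb R)$. We write $f\approx av$ if
$$(f*\varphi)(x)/v(x)\to a\hat\varphi(\rho)\qquad\text{for every }\varphi\in\mathcal D .$$
The kernel $k$ may be a distribution. We put $k_\varphi=k*\varphi$ and read $(k*\mu)*\varphi$ as $k_\varphi*\mu$.

**Kernels.** A function $g\in L^1_{\rm loc}(\mathbb R)$ is *tight for $v$* if
$$\tau_A(g,v):=\sup_{x\ge0}\frac1{v(x)}\int_{|y|>A}|g(y)|\,v(x-y)\,dy\longrightarrow0\qquad(A\to\infty).$$
Here the supremum is outside the integral, whereas in (G2) it is inside. A distribution $k$ is *admissible for $v$* if every $k_\varphi$ is tight for $v$. Tight functions are admissible (Lemma 1).

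Suppose $k$ is admissible for weights of indices $\rho\le\beta$. Then $\hat k(s)=\widehat{k_\varphi}(s)/\hat\varphi(s)$, for any $\varphi$ with $\hat\varphi(s)\ne0$, defines a continuous function on $\rho\le\Re s\le\beta$. It is independent of $\varphi$ because $k_\varphi*\psi=k_\psi*\varphi$.

**The Tauberian condition.** Let $B_L$ be the set of 1-Lipschitz functions supported in $[-L,L]$. Our condition is that, for some $C,L$ and all large $x$,
$$m_\mu(x)\le Cv(x)+C\sup_{\psi\in B_L}\Big|\int\psi(t-x)\,d\mu(t)\Big|. \tag{T}$$
It places no restriction on the growth of $\mu$. It holds on $\mathcal M(v)$ and is preserved by adding an element of $\mathcal M(v)$. Testing with tent functions shows that it holds for:

- positive measures;
- measures with values in a sector $|\arg z|\le\theta<\pi/2$;
- arbitrary complex measures on a uniformly separated set (Hadamard gaps in the variable $r$).

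We call $\mu$ *one-sided* if $\mu=\mu_1+\mu_2$ with $\mu_1\in\mathcal M(v)$ and $\mu_2\ge0$.

### 1.3. New results

Throughout, $v$ and $w$ are weights of indices $\rho\le\beta$, with $v=O(w)$.

**Theorem 1.** *Let $k$ be admissible for $v$ and $w$, with $\hat k\ne0$ on $\Re s=\rho$. Let $\mu\in\mathcal M(w)$ satisfy (T), and let $k*\mu\approx cv$. Then exactly one of the following holds.*

*(i) $\mu\sim (c/\hat k(\rho))\,v$.*

*(ii) The order $\sigma$ of $\mu$ lies in $(\rho,\beta]$, and $\hat k$ has a zero on the line $\Re s=\sigma$. If $\mu$ is one-sided, then $\hat k(\sigma)=0$.*

The case $w=v$ contains Theorem GP, with a strictly larger class of kernels (§2). If $\beta=\rho$, then (i) holds however large $w/v$ is. For example, one may take $v=1$ and $w(x)=\exp(x/\log(e+x))$, which violates the Beurling–Domar condition. No lower bound for $|\hat k|$ at infinity is needed.

A real measure has *sign-change density at most $d$* if the number $S(x,R)$ of its sign changes on $(x,x+R)$ satisfies $\limsup_{R\to\infty}\limsup_{x\to\infty}S(x,R)/R\le d$.

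**Theorem 2** (exact zero-free regions). *Let $k$ be real and admissible for $v$ and $w$. If $\beta>\rho$, assume $e^{\beta x}=O(w(x))$. Consider the following subclasses of $\mathcal M(w)$.*

| | Class | $H$ |
|---|---|---|
| (a) | one-sided measures | $0$ |
| (b) | $\mu_1+\mu_2$, with $\mu_1\in\mathcal M(v)$ and $\mu_2$ real of sign-change density at most $d<\infty$ | $\pi d$ |
| (c) | measures satisfying (T) | $\infty$ |

*The implication "$k*\mu\approx cv$ for some $c$ $\Rightarrow$ $\mu\approx av$ for some $a$" holds throughout the class if and only if $\hat k$ has no zero in*
$$\{\Re s=\rho\}\ \cup\ \{\rho<\Re s\le\beta,\ |\Im s|\le H\}.$$
*In that case $a=c/\hat k(\rho)$, and in classes (a) and (c) one has $\mu\sim av$.*

Condition (T) is not assumed in (b).

**Theorem 3** (no growth hypothesis). *Let $k$ be a real function, tight for $v$, with $\hat k\ne0$ on $\Re s=\rho$. Suppose that $k\ge0$ on some half-line $(-\infty,y_0)$ and does not vanish almost everywhere there. Put*
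$$I=\Big\{s\ge\rho:\int|k(y)|e^{-sy}dy<\infty\Big\}.$$
*If $I$ has a largest element, assume $\hat k(\max I)\ge0$.*

*Let $\mu$ be any one-sided measure with $k*\mu\approx cv$, the integrals $k_\varphi*\mu(x)$ converging absolutely for large $x$. Then either $\mu\sim(c/\hat k(\rho))v$, or the order of $\mu$ is a zero of $\hat k$ in $I\setminus\{\rho\}$.*

For $k\ge0$ the second alternative is impossible, which is the classical situation. A sign-changing example is the Valiron–Titchmarsh kernel $K(t)=-\log|1-1/t|$, with $0<\rho<1$ and $\rho\neq\frac12$. Here $I=[\rho,1)$ and $\hat k(s)=-(\pi/s)\cot\pi s$, so the only possible exceptional order is $\frac12$. I do not know whether the condition at $\max I$ can be omitted.

**Theorem 4** (optimality).

*(a) Suppose that the integrals $k_\varphi*\mu$ converge absolutely for all $\varphi\in\mathcal D$ and $\mu\in\mathcal M(v)$. Then $k$ is admissible for $v$ with $\hat k\ne0$ on $\Re s=\rho$ if and only if, for all $\mu\in\mathcal M(v)$ and all sequences $x_n\to\infty$,*
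$$\frac{\mu(x_n+\cdot)}{v(x_n)}\to0\ \text{vaguely}\iff \frac{k_\varphi*\mu(x_n)}{v(x_n)}\to0\ \text{ for all }\varphi\in\mathcal D. \tag{1}$$

*(b) Let $v=1$, let $w$ be nondecreasing with $w(x+y)\le w(x)w(y)$, and let $h>0$ be any nondecreasing unbounded function. There are a real function $k$, tight for $v$ and $w$, and a measure $\mu\ge0$ such that*
$$\hat k\ne0\ \text{ on }0\le\Re s\le\beta,\qquad m_\mu=O(wh),\qquad k*\mu=0\ \text{ on }(0,\infty),$$
*and $m_\mu$ is unbounded.*

Part (a) identifies our kernels as exactly those for which the Abelian and Tauberian implications hold along every sequence. Part (b) shows that the hypothesis $\mu\in\mathcal M(w)$ in Theorem 1 cannot be relaxed by any unbounded factor, even for positive measures.

**Sources of ideas.** The use of limit measures follows Azarin and [GP], and tightness is a form of the "neutralization" conditions of [GP] that depends only on the kernel and the weight. Lemma 3 is a variant of Pólya peaks [BGT, §2.5]. The location of the zeros parallels the theorems of Landau and Pólya [P] on singularities of Mellin transforms. The gap case is related to the high-indices theorems; see [K].

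## 2. Tight kernels

We use the uniform convergence theorem and Potter's bound [BGT, Theorems 1.2.1 and 1.5.6]: for each $\delta>0$,
$$v(t)\le C_\delta\, v(x)\,e^{\rho(t-x)+\delta|t-x|}\qquad(x,t\ge0). \tag{2}$$
Let $\mathcal U$ be the set of finite positive linear combinations of $v$, $w$ and the weights $e^{sx}$, $\rho\le s\le\beta$. For continuous $g$ put $g^\sharp(y)=\max_{|z|\le1}|g(y+z)|$.

**Lemma 1.**

*(a) If $g$ is tight for $v$ and $w$, then $\int|g|e^{-sy}dy<\infty$ for $\rho\le s\le\beta$, and $\tau_A(g,u)\le\tau_A(g,v)+\tau_A(g,w)$ for all $u\in\mathcal U$.*

*(b) Tight functions are admissible. If $k$ is admissible for $v$, then every $k_\varphi^\sharp$ is tight for $v$.*

*(c) If $g$ is continuous, $m_\mu\le u\in\mathcal U$ and $x\ge0$, then*
$$\int_{|x-t|>A+1}|g(x-t)|\,d|\mu|(t)\le\tau_A(g^\sharp,u)\,u(x). \tag{3}$$

*(d) If $g^\sharp$ is tight for $v$, then $|g(y)|\le Ce^{\rho y}$ on $\mathbb R$, $g(x)=o(v(x))$ as $x\to\infty$, and $g*\mu=O(v)$ for $\mu\in\mathcal M(v)$.*

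*Proof.* (a) By Fatou's lemma, $\int_{|y|>A}|g|e^{-\rho y}dy\le\tau_A(g,v)$, and likewise for $\beta$ and $w$. Since $e^{-sy}\le e^{-\rho y}+e^{-\beta y}$, this gives the integrability and the inequality for $u=e^{sx}$. The inequality passes to positive combinations.

(b) Let $g$ be tight, and let $b$ be bounded and supported in $[-L,L]$. By (2), $|b|*v(t)\le Cv(t+L)$ for all real $t$. Hence
$$\int_{|y|>A+L}(|g|*|b|)(y)\,v(x-y)\,dy\le C\int_{|z|>A}|g(z)|\,v(x+L-z)\,dz\le C'\tau_A(g,v)\,v(x).$$
So $|g|*|b|$ is tight, which proves the first claim. The second follows from $k_\varphi^\sharp\le(|k_\varphi|+|k_{\varphi'}|)*1_{[-1,1]}$.

(c) We have $|g(x-t)|\le\int_t^{t+1}g^\sharp(x-z)\,dz$. By Tonelli's theorem, the left side of (3) is at most $\int_{|x-z|>A}g^\sharp(x-z)m_\mu(z)\,dz$.

(d) The first claim follows from $|g(y)|\le\int_y^{y+1}g^\sharp$ and (a). The second follows from (3) with $\mu=\delta_0$. The third follows from (2) and (3). ∎

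**Theorem 1 contains Theorem GP.** Put $\Gamma(y)=\sup_{x\in\mathbb R}V(e^{x-y})/V(e^x)$. Condition (G2) says that $\int|k|\Gamma<\infty$, so $k$ is tight.

Let $\mu'$ be the part of the measure on $x<0$, and let $\varphi$ be supported in $[-L,L]$. By (G1),
$$|k|*|\varphi|*|\mu'|(x)\le Cv(x)\int_{x-L}^\infty|k|\Gamma=o(v(x)),$$
so $\mu'$ can be discarded. Testing the hypothesis on $\Psi$ against $\varphi(-\log t)/t$ gives $k*\mu\approx cv$. Now apply Theorem 1 with $w=v$.

**The kernel class is strictly larger.** Take $V(r)=(1+|\log r|)^{-a}$ with $a>1$, and $k(y)=(1+|y|)^{-b}$. Then (G2) requires $b>a+1$, but $k$ is tight as soon as $b>a$. To see this, use $v(x-y)\le2^av(x)$ for $y\le x/2$, and $k(y)\le 2^aA^{a-b}v(x)$ for $y>\max(A,x/2)$.

Also, $K(t)=\cos t$ never satisfies (G2), yet it is admissible for every weight of positive index. Indeed, $k_\varphi$ is bounded and, by integration by parts, decays faster than any exponential at $-\infty$.

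## 3. Limit measures

Let $\mathcal B_\sigma$ be the set of measures $\nu$ on $\mathbb R$ with $|\nu|([y-1,y])\le Ce^{\sigma y}$ for some $C$ and all real $y$.

**Lemma 2.** *Let $x_n\to\infty$ and $u_n\in\mathcal U$ satisfy*
$$m_\mu\le u_n,\qquad u_n(x_n+y)/u_n(x_n)\to e^{\sigma y}\quad(y\in\mathbb R). \tag{4}$$
*Then a subsequence of $\nu_n=\mu(x_n+\cdot)/u_n(x_n)$ converges vaguely to some $\nu\in\mathcal B_\sigma$. Along this subsequence,*
$$g*\mu(x_n+y)/u_n(x_n)\to g*\nu(y)\qquad(y\in\mathbb R)$$
*for every continuous $g$ such that $g^\sharp$ is tight for $v$ and $w$.*

*Proof.* By (4), $|\nu_n|([y-1,y])\le e^{\sigma y}+o(1)$ for each $y$. This gives the subsequence and shows that $\nu\in\mathcal B_\sigma$. By Lemma 1(a),(c),
$$\int_{|y-t|>A+1}|g(y-t)|\,d|\nu_n|(t)\le\big(\tau_A(g^\sharp,v)+\tau_A(g^\sharp,w)\big)(e^{\sigma y}+o(1)).$$
The same bound holds for $\nu$ by lower semicontinuity. Apply vague convergence to a compactly supported cutoff of $g(y-\cdot)$, and let $A\to\infty$. ∎

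The next lemma supplies a normalization when (G1) fails. Its point is that all the majorants lie in $\mathcal U$, where tightness is uniform.

**Lemma 3.** *Let $\mu\in\mathcal M(w)\setminus\mathcal M(v)$ have order $\sigma$. Then $\rho\le\sigma\le\beta$, and there are $x_n\to\infty$ and $u_n\in\mathcal U$ satisfying (4) and*
$$m_\mu(x_n)\ge\tfrac12u_n(x_n),\qquad v\le u_n/n. \tag{5}$$

*Proof.* The bounds on $\sigma$ follow from (2). Take sufficiently small numbers $\delta_n\downarrow0$ and define
$$p_n=\begin{cases}v,&\sigma=\rho,\\ e^{(\sigma-\delta_n)x},&\sigma>\rho,\end{cases}\qquad q_n=\begin{cases}w,&\sigma=\beta,\\ e^{(\sigma+\delta_n)x},&\sigma<\beta.\end{cases}$$
Then $p_n,q_n\in\mathcal U$, the ratio $m_\mu/q_n$ is bounded, the ratio $m_\mu/p_n$ is unbounded, and $v\le C_np_n$ for some $C_n$.

Fix $n$. The number
$$M(\varepsilon)=\sup_{x\ge0}\frac{m_\mu(x)}{p_n(x)+\varepsilon q_n(x)}$$
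is finite for $\varepsilon>0$ and tends to infinity as $\varepsilon\to0$. Choose $\varepsilon$ so that $M(\varepsilon)$ exceeds both $nC_n$ and $2\sup_{[0,n]}m_\mu/p_n$. Put $u_n=M(\varepsilon)(p_n+\varepsilon q_n)$, and choose $x_n\ge0$ with $m_\mu(x_n)\ge u_n(x_n)/2$.

Then $m_\mu\le u_n$, $x_n>n$, and (5) holds. Finally, $u_n(x_n+y)/u_n(x_n)$ lies between the corresponding ratios for $p_n$ and $q_n$, and both of these tend to $e^{\sigma y}$. ∎

The *spectrum* of a tempered distribution is the support of its Fourier transform.

**Lemma 4.** *Let $\rho\le\sigma\le\beta$, let $\nu\in\mathcal B_\sigma$, and put $\nu_0=e^{-\sigma y}\nu$.*

*(a) Let $k$ be admissible for $v$ and $w$, with $k_\varphi*\nu=0$ for all $\varphi\in\mathcal D$. Then the spectrum of $\nu_0$ lies in $Z_\sigma=\{\lambda\in\mathbb R:\hat k(\sigma+i\lambda)=0\}$.*

*(b) Let $\nu\ge0$, $\nu\neq0$. Let $g$ be real and continuous, with $\int g^-e^{-\sigma y}dy<\infty$ and $g^+*\nu\le g^-*\nu$. Then $\int g^+e^{-\sigma y}dy\le\int g^-e^{-\sigma y}dy$.*

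*Proof.* (a) We use Wiener's theorem in the following form [R, Theorem 9.3]: if $g\in L^1$, $f\in L^\infty$ and $g*f=0$, then the Fourier transform of $g$ vanishes on the spectrum of $f$.

Given $\lambda\notin Z_\sigma$, choose $\varphi,\psi\in\mathcal D$ with $\hat\varphi(\sigma+i\lambda)\ne0$ and $\hat\psi(i\lambda)\ne0$. Apply the theorem to $g=e^{-\sigma y}k_\varphi$ and $f=\nu_0*\psi$. It shows that $\lambda$ is outside the spectrum of $f$, hence outside that of $\nu_0$.

(b) Multiplying $g$ and $\nu$ by $e^{-\sigma y}$, we may assume $\sigma=0$. For $\delta>0$, the function $F=e^{-\delta|\cdot|}*\nu$ is positive and bounded, and $F(x-y)\ge e^{-\delta|y|}F(x)$. By Tonelli's theorem,
$$F(x)\int g^+(y)e^{-\delta|y|}dy\le g^+*F(x)\le g^-*F(x)\le(\sup F)\int g^- .$$
Take the supremum over $x$, divide by $\sup F$, and let $\delta\to0$. ∎

## 4. Proof of Theorem 1

**Case 1: $\mu\in\mathcal M(v)$.** Apply Lemma 2 with $u_n$ a fixed multiple of $v$. Every sequence $x_n\to\infty$ has a subsequence along which $\mu(x_n+\cdot)/v(x_n)\to\nu\in\mathcal B_\rho$, and
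$$k_\varphi*\nu(y)=c\hat\varphi(\rho)e^{\rho y}\qquad(\varphi\in\mathcal D).$$
Put $a=c/\hat k(\rho)$. Every $k_\varphi$ annihilates $\nu-ae^{\rho y}dy$. Since $Z_\rho=\emptyset$, Lemma 4(a) gives $\nu=ae^{\rho y}dy$. Thus (i) holds.

**Case 2: $\mu\notin\mathcal M(v)$.** Take $x_n,u_n$ from Lemma 3, and a limit $\nu$ of $\nu_n$ from Lemma 2. By (5),
$$k_\varphi*\mu(x_n+y)=O(v(x_n))=o(u_n(x_n)).$$
Hence $k_\varphi*\nu=0$ for all $\varphi$. By (T) and (5),
$$\tfrac12\le \frac Cn+C\sup_{\psi\in B_L}\Big|\int\psi\,d\nu_n\Big|.$$
The set $B_L$ is compact in the uniform norm, and $|\nu_n|([-L,L])$ is bounded. If $\nu$ were zero, the supremum would therefore tend to zero. So $\nu\ne0$. By Lemma 4(a), $Z_\sigma\ne\emptyset$, and in particular $\sigma\ne\rho$.

Suppose $\mu=\mu_1+\mu_2$ is one-sided. By (5), $\mu_1$ contributes nothing to the limit, so $\nu\ge0$. Apply Lemma 4(b) to $g=\Re(\theta k_\varphi)$ for all $|\theta|=1$. This gives $\hat k(\sigma)\hat\varphi(\sigma)=0$ for all $\varphi$, so $\hat k(\sigma)=0$. Thus (ii) holds.

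Finally, (i) implies $\mu\in\mathcal M(v)$ by the uniform boundedness principle, so (i) and (ii) exclude each other. ∎

## 5. Proof of Theorem 2

### Necessity

Suppose $\hat k(\rho+i\lambda)=0$. The measure $d\mu=v(t)e^{i(\lambda t+\sqrt t)}dt$ lies in $\mathcal M(v)$, hence in all three classes. The limit points of $\mu(x+\cdot)/v(x)$ are exactly the measures $\theta e^{(\rho+i\lambda)y}dy$ with $|\theta|=1$. By Lemma 2, $k*\mu\approx0\cdot v$. But $\mu\approx av$ holds for no $a$.

Now suppose $\hat k(\sigma+i\lambda)=0$, with $\rho<\sigma\le\beta$ and $|\lambda|\le H$. Let $d\mu=e^{\sigma t}\cos\lambda t\,dt$ on $[0,\infty)$. This measure lies in $\mathcal M(w)$, has sign-change density $|\lambda|/\pi$, and is positive if $\lambda=0$. It satisfies (T), as one sees by testing with a fixed bump function times $\cos\lambda t$. So it belongs to the class in question.

Since $k$ is real, $\hat k(\sigma-i\lambda)=0$ as well. Lemma 1(d) and (2) therefore give
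$$|k_\varphi*\mu(x)|=\Big|\int_{-\infty}^0k_\varphi(x-t)e^{\sigma t}\cos\lambda t\,dt\Big|\le o(1)\int_0^\infty v(x+z)e^{-\sigma z}dz=o(v(x)).$$
On the other hand, $\mu*\varphi$ is not $O(v)$ when $\varphi$ is real and $\hat\varphi(\sigma+i\lambda)\ne0$.

### Sufficiency

Classes (a) and (c) are covered by Theorem 1. For (b) we first recall some facts about sign changes.

A real measure $\eta$ has at most $S$ sign changes on a bounded open interval $J$ if $J$ splits into at most $S+1$ intervals, single points allowed, on each of which $\eta$ has constant sign. Equivalently, $P\eta\ge0$ on $J$ for some
$$P(t)=\pm\prod_{i=1}^n(t-z_i),\qquad n\le S,\quad z_i\in\bar J.$$
These polynomials form a compact set, so the property passes to vague limits. By Rolle's argument, if $f'-\alpha f=\eta$ with $f$ and $\alpha$ real, then $f$ has at most $S+1$ sign changes on $J$.

We also use a theorem of Eremenko and Novikov [EN, Theorem 1]: *a nonzero bounded real function whose spectrum misses $(-b,b)$ has at least $(b/\pi-o(1))R$ sign changes on $(0,R)$ as $R\to\infty$.*

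Let $\mu=\mu_1+\mu_2$ be in class (b). Choose $N\ge1$ such that $\mu_2$ has at most $N$ sign changes on $(x-2,x+2)$ for all large $x$.

**Step 1: integrating $N$ times.** Put
$$\alpha=\rho-1,\qquad \Lambda=\Big(\frac d{dy}-\alpha\Big)^N,\qquad E(y)=\frac{y^{N-1}e^{\alpha y}}{(N-1)!}1_{\{y>0\}}.$$
Let $f_j=E*\mu_j$ and $f=f_1+f_2$, so that $\Lambda f_j=\mu_j$. By (2), $f_1=O(v)$ and $|f|\le E*|\mu|=O(w)$.

The kernel $\Lambda k$ is admissible for $v$ and $w$, because $(\Lambda k)_\varphi=k_{\Lambda\varphi}$. Its transform is $(s-\alpha)^N\hat k(s)$. Every derivative of $k_\varphi$ is $O(e^{\rho y})$ by Lemma 1(d), so integration by parts gives $(\Lambda k_\varphi)*E=k_\varphi$. By Fubini's theorem,
$$(\Lambda k)*f\approx cv .$$

**Step 2: $f$ satisfies (T).** It suffices to treat $f_2$. Translate a large $x$ to the origin and put $M=\sup_{\psi\in B_2}|\int\psi f_2|$. The constants below do not depend on $x$.

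Fix $\chi\in\mathcal D$ with $\chi\ge0$, supported in $(-2,2)$ and equal to $1$ on $[-1,0]$. Let $\Lambda^*$ be the formal adjoint of $\Lambda$. For $0\le j\le N$,
$$\Big|\int\chi t^j\,d\mu_2\Big|=\Big|\int f_2\,\Lambda^*(\chi t^j)\Big|\le CM. \tag{6}$$

Let $\psi$ be real, continuous and supported in $[-1,0]$, with $|\psi|\le1$. Solve $\Lambda^*\Phi=\psi$ on $[-2,2]$ with zero initial data at $0$. Then $\|\Phi\|_{C^N}\le C$.

Take $P$ as above, of degree at most $N$, with $P\mu_2\ge0$ on $(-2,2)$. Let $Q$ be the Hermite interpolation polynomial of $\Phi$ at the zeros of $P$, with $Q=0$ if $P$ is constant. By Newton's formula, $Q$ has bounded coefficients and $|\Phi-Q|\le C|P|$. Since $|P|\,|\mu_2|=P\mu_2$ on $(-2,2)$, (6) yields
$$\Big|\int\chi\Phi\,d\mu_2\Big|\le\Big|\int\chi Q\,d\mu_2\Big|+C\int\chi P\,d\mu_2\le CM .$$

Now $\Lambda^*(\chi\Phi)=\psi+\psi_1$, where $\psi_1$ involves derivatives of $\Phi$ only up to order $N-1$. Thus $\psi_1\in CB_2$, and
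$$\Big|\int\psi f_2\Big|\le\Big|\int\chi\Phi\,d\mu_2\Big|+\Big|\int\psi_1f_2\Big|\le CM.$$
Taking the supremum over $\psi$ gives $\int_{-1}^0|f_2|\le CM$, which is (T).

**Step 3: conclusion.** Suppose $f\notin\mathcal M(v)$, and let $\sigma$ be its order. Apply Case 2 of §4 to $f$ and $\Lambda k$. It gives a nonzero limit $\nu\in\mathcal B_\sigma$ such that $\nu_0=e^{-\sigma y}\nu$ has spectrum in $Z_\sigma$. This closed set misses $[-\pi d,\pi d]$, so it misses $(-b,b)$ for some $b>\pi d$.

By (5), $\nu$ is a limit of normalized translates of $f_2$. It is therefore real and has at most $(d+o(1))R+N$ sign changes on $(0,R)$. The function $(e^{-y}1_{\{y>0\}})*\nu_0$ is real, bounded and nonzero. It has the same spectrum as $\nu_0$ and at most one more sign change on $(0,R)$. This contradicts the Eremenko–Novikov theorem.

Hence $f\in\mathcal M(v)$. Since $\rho-\alpha=1$, Case 1 gives $f\sim av$ with $a=c/\hat k(\rho)$. Finally, $\mu*\varphi=f*\Lambda\varphi$ and $\widehat{\Lambda\varphi}(\rho)=\hat\varphi(\rho)$, so $\mu\approx av$. ∎

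## 6. Proof of Theorem 3

Write $\mu=\mu_1+\mu_2$ with $\mu_1\in\mathcal M(v)$ and $\mu_2\ge0$. If $\mu_2\in\mathcal M(v)$, apply Theorem 1 with $w=v$. Assume from now on that $\mu_2\notin\mathcal M(v)$. Then $\mu$ and $\mu_2$ have the same order $\sigma\ge\rho$.

Choose $\varphi\ge0$ in $\mathcal D$, with integral $1$ and support in a sufficiently short interval $[0,\delta]$. Put $g=k_\varphi$. There are $y_1\in\mathbb R$ and $\varepsilon,\ell>0$ such that $g\ge0$ on $(-\infty,y_1]$ and $g\ge\varepsilon$ on $[y_1-\ell,y_1]$. By the hypothesis and Lemma 1(d),
$$g*\mu_2(x)\le Cv(x)\qquad\text{for large }x. \tag{7}$$

**The order is finite.** Put $\alpha=\rho+1$ and $G(z)=1+\int_{[0,z]}e^{-\alpha t}d\mu_2(t)$. Use (7) at $x=z+y_1$, together with $|g(y)|\le Ce^{\rho y}$. For large $z$ this gives
$$\varepsilon\,\mu_2((z,z+\ell])\le Cv(z+y_1)+C\int_{[0,z]}e^{\rho(z-t)}d\mu_2(t)\le C'e^{\alpha z}G(z).$$
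Hence $G(z+\ell)\le C''G(z)$. It follows that $\mu_2\in\mathcal M(w)$ for $w=e^{\beta x}$ with some $\beta>\rho$.

**The order lies in $I$, and $\hat k(\sigma)\le0$.** Apply Lemmas 3 and 2 to $\mu_2$. The limit $\nu$ is positive, and $\nu([-1,0])\ge\frac12$ by (5).

The function $(g^-)^\sharp$ is at most $g^\sharp$ and vanishes near $-\infty$. It is therefore tight for both $v$ and $w$. Pass to the limit in (7), using (5), Lemma 2 for $g^-$, and lower semicontinuity for $g^+$. We obtain
$$g^+*\nu\le g^-*\nu .$$
By Lemma 4(b), $ge^{-\sigma y}$ is integrable and $\hat g(\sigma)\le0$. Since $k^-$ vanishes near $-\infty$, the function $k^-e^{-\sigma y}$ is also integrable. The identity $k^+*\varphi=g+k^-*\varphi$ and Tonelli's theorem now show that $\sigma\in I$ and $\hat k(\sigma)\le0$.

**Conclusion.** If $\sigma=\max I$, the hypothesis forces $\hat k(\sigma)=0$, and then $\sigma\ne\rho$. Otherwise choose $\beta'\in I$ with $\beta'>\sigma$. Then $k$ is tight for $e^{\beta'x}$ and $\mu\in\mathcal M(e^{\beta'x})$, so Theorem 1 completes the proof. ∎

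## 7. Proof of Theorem 4

### Part (a)

Suppose $k$ is admissible and $\hat k\ne0$ on $\Re s=\rho$. Let $\nu$ be any subsequential limit of $\mu(x_n+\cdot)/v(x_n)$. By Lemma 4(a) and the translation invariance of $\mathcal D$, we have $\nu=0$ if and only if $k_\varphi*\nu(0)=0$ for all $\varphi$. Together with Lemma 2, this proves (1).

Conversely, assume (1). Once $k$ is known to be admissible, the first example in §5 shows that $\hat k\ne0$ on $\Re s=\rho$. So suppose that some $g=k_\varphi$ is not tight. For $t\ge0$ put
$$\phi_x(t)=g(x-t)v(t)/v(x).$$
By assumption $\phi_x\in L^1(0,\infty)$. Taking $\mu=\delta_0$ in (1) gives $g=o(v)$. Hence $\int_0^T|\phi_x|\to0$ as $x\to\infty$, for each $T$.

By (2), $\int_{|t-x|>A}|\phi_x|\to0$ as $A\to\infty$, uniformly for $x$ in bounded sets. Since $g$ is not tight, there is therefore $\varepsilon>0$ such that, for every $n$, the inequality $\int_{|t-x|>n}|\phi_x|>3\varepsilon$ holds for arbitrarily large $x$.

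Starting from $T_1=0$, we can thus choose inductively $x_n>T_n+n$ and $T_{n+1}>x_n+n$ with
$$\int_{|t-x_n|>n}|\phi_{x_n}|>3\varepsilon,\qquad \int_{t\notin[T_n,T_{n+1})}|\phi_{x_n}|<\varepsilon .$$
On $[T_n,T_{n+1})\setminus[x_n-n,x_n+n]$ choose a measurable $\theta$ with $|\theta|=1$ and $\theta\phi_{x_n}=|\phi_{x_n}|$. Put $\theta=0$ elsewhere, and let $d\mu=\theta v\,dt$.

Then $\mu\in\mathcal M(v)$ and $\mu(x_n+\cdot)/v(x_n)\to0$ vaguely. However, $|g*\mu(x_n)|/v(x_n)\ge2\varepsilon-\varepsilon=\varepsilon$. This contradicts (1). ∎

### Part (b)

We construct real sequences $(a_j)_{j\ge0}$ and $(f_i)_{i\ge0}$, with $(f_i)$ unbounded, such that
$$a_0=1,\qquad \sum_{j\ge1}|a_j|w(j)\le\tfrac12,\qquad 0\le f_i\le w(i)h(i),$$
and
$$e_n:=\sum_{i-j=n}a_jf_i=0\qquad(n\ge0).$$

Start with $a_0=1$ and all other terms zero. Before step $\ell=0,1,2,\dots$, both sequences are supported in some interval $[0,N]$, and $e_n=0$ for $0\le n<\ell$. Let $\xi$ be the current value of $e_\ell$. Choose an integer $X>N+2\ell$ with $|\xi|/h(X)\le2^{-\ell-2}$, and set
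$$f_X=w(X)h(X),\qquad a_{X-\ell}=-\xi/f_X .$$
Then $|a_{X-\ell}|\,w(X-\ell)\le2^{-\ell-2}$. The new products contribute as follows:

- The product of the two new terms cancels $e_\ell$.
- The new $f_X$ times an old $a_j$ affects only $e_n$ with $n\ge X-N>\ell$.
- The new $a_{X-\ell}$ times an old $f_i$ affects only $e_n$ with $n\le N-X+\ell<-\ell$.

So the induction continues. In the limit, every sum $e_n$ with $n\in\mathbb Z$ has finitely many nonzero terms, and all the required properties hold.

Put
$$b(y)=e^{-y}1_{[0,1]}(y),\qquad k(y)=\sum_ja_jb(y+j),\qquad \mu=\sum_if_i\delta_i .$$
Then $k*\mu(x)=\sum_ne_nb(x-n)=0$ for $x>0$. Also $m_\mu=O(wh)$, and $m_\mu$ is unbounded.

We have $w\ge1$, $\int|k(y)|w(|y|)\,dy<\infty$, and $w(x-y)\le w(x)w(|y|)$. Hence $k$ is tight for $1$ and for $w$.

Finally, $w(nj)\le w(j)^n$ for all $n$, so $e^{\beta j}\le w(j)$. Therefore
$$\hat k(s)=\frac{1-e^{-1-s}}{1+s}\Big(1+\sum_{j\ge1}a_je^{js}\Big)\ne0\qquad(0\le\Re s\le\beta).\qquad∎$$
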